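\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{A short proof of the hourglass estimate on flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Frankel's theorem that the spectral gap of the Hodge norm along the Teichm\"uller flow is at least a constant times the square of the hourglass ratio. The analysis uses only the distance to the singular set, through an integration by parts, Bloch's theorem, and one sum over dyadic scales. The hourglass ratio enters through a graph of short saddle connections. No thick-thin decomposition is needed.
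\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Frankel}, Frankel attached to a half-translation surface $(X,q)$ a number $H(X,q)\in(0,1]$, its \emph{hourglass ratio}. It is small when two parts of the surface meet along curves that are short compared with the square root of either area. We recall the exact definition in Section~\ref{HourglassSection}. His main result \cite[Theorem 1.2]{Frankel} makes Forni's spectral gap \cite{Forni} quantitative:

\begin{theorem}[Frankel]\label{Main}
Let $(X,q)$ belong to the principal stratum in genus $g$ with $n$ marked points, and let $(\tilde X,\omega)$ be its orienting double cover. Suppose that $\alpha\in H^1_{odd}(\tilde X;\rr)$ is nonzero and Hodge orthogonal to $[\re\omega]$ and $[\im\omega]$. Write $\|\alpha\|_t$ for its Hodge norm after time $t$ of the Teichm\"uller flow. Then
$$\left|\frac{d}{dt}\log\|\alpha\|_t\right|_{t=0}<1-C_{g,n}H(X,q)^2,$$
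where $C_{g,n}>0$ depends only on $g$ and $n$.
\end{theorem}

The hypotheses are invariant under the flow, so the same bound holds at every time, with the hourglass ratio at that time.

Forni's variational formula reduces the theorem to a lower bound for $\|\im f\|_2/\|f\|_2$, where $f$ is a meromorphic $L^2$ function of mean zero. Frankel's proof of this bound is the only earlier one we know. It uses theorems of Minsky \cite{Minsky} and Rafi \cite{Rafi} to cut the surface into thick pieces, expanding annuli and cylinders. It then estimates $f$ on each kind of piece by a different method and assembles the results.

Here we treat the whole surface at once. Scale $q$ to have unit area, let $r$ be the flat distance to the singular set, and write $|E|$ for the measure of a subset $E$ of $X$ or of $X\times X$. For $\rho>0$ put
$$P(\rho)=\{(x,y)\in X\times X:\ \text{no path in }\{r>\rho\}\text{ joins }x\text{ to }y\},$$
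and define
$$h(X,q)=\inf_{\rho>0}\frac{\rho}{|P(\rho)|^{1/2}}.$$
We prove the following two statements, independently of each other.

\begin{theorem}\label{Analytic}
There is an absolute constant $c>0$ with the following property. Let $(X,q)$ be a unit area half-translation surface in any stratum, and let $\Theta$ be the sum of its cone angles. If $f$ is a meromorphic $L^2$ function on $X$ with $\int_X f\,|q|=0$, then
$$\|\im f\|_2\ \geq\ \frac{c}{\Theta}\,h(X,q)\,\|f\|_2.$$
\end{theorem}

\begin{proposition}\label{Geometric}
There is $c_{g,n}>0$ such that $h(X,q)\geq c_{g,n}H(X,q)$ for every unit area $(X,q)$ in the principal stratum.
\end{proposition}

Theorem~\ref{Analytic} rests on a single estimate for $f$ on the shell $\{\rho<r\leq2\rho\}$. Flat disks in a shell can wrap many times around a thin cylinder, which spoils the usual interior estimates. We avoid this by bounding $f'$ in terms of the area of the \emph{image} of $f$, which does not count multiplicity. Proposition~\ref{Geometric} is proved directly from the definition of $H$, without hyperbolic metrics or extremal length. We use no lemma of \cite{Frankel}.

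\subsection{Earlier Ideas}

The reduction in Section~\ref{HodgeSection} is the one in \cite{Frankel}. Controlling a meromorphic function by its imaginary part along paths that avoid the singularities is an idea of Trevi\~no \cite{Trevino}. Our inequality (\ref{PathBound}) refines the path estimate of \cite[Section 6]{Frankel}, and our final sum is a global version of the one used on an expanding annulus in \cite[Section 3.3]{Frankel}. For plane domains, inequalities like Theorem~\ref{Analytic} go back to Friedrichs \cite{Friedrichs}. They are known to follow from a gradient estimate and a Poincar\'e inequality, both weighted by distance to the boundary; see Zsupp\'an \cite[Lemma 3.1]{Zsuppan}. We follow that outline. Enlarging a graph of short saddle connections until a gap in lengths appears is a standard device, going back to Kerckhoff, Masur and Smillie \cite{KMS}.

\section{Flat Surfaces and the Hodge Norm}

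\subsection{Notation}

Assume $3g-3+n>0$. We take $X$ to be a compact Riemann surface of genus $g$ with $n$ marked points, and $q$ a quadratic differential of unit area, holomorphic except for at most simple poles at the marked points. The normalization is harmless, since both sides of Theorem~\ref{Main} are scale invariant. Lengths, areas and $L^2$ norms refer to the flat metric of $q$.

The singular set $\Sigma$ consists of the zeros and the marked points, and $r(x)=d(x,\Sigma)$. The cone angles at the points of $\Sigma$ are positive multiples of $\pi$, and their sum satisfies $\Theta\leq(12g-12+4n)\pi$. If $f$ is holomorphic on $X\setminus\Sigma$, then $f'$ is its derivative in a coordinate with $q=dz^2$. It is defined up to sign, and $|f'|=|\nabla\im f|$.

A \emph{saddle connection} is a straight segment meeting $\Sigma$ exactly in its endpoints. We use the standard fact that any family of saddle connections with disjoint interiors extends to a triangulation by Euclidean triangles with vertex set $\Sigma$. By Euler's formula, such a family has at most $N=18g-18+6n$ members.

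\subsection{The Variational Formula}\label{HodgeSection}

On the orienting double cover $\tilde X$, the differential $q$ pulls back to $\omega^2$, where $\omega$ is a holomorphic $1$-form that is odd under the deck involution. A class $\alpha\in H^1_{odd}(\tilde X;\rr)$ is represented by the real part of a unique holomorphic $1$-form, which is also odd. This form is therefore $f\omega$, where $f$ is pulled back from a meromorphic $L^2$ function on $X$, also written $f$. The definition of the Hodge norm and Forni's formula \cite[Lemma $2.1'$]{Forni} read
$$\|\alpha\|_0^2=\int_{\tilde X}|f|^2\,|\omega^2|,\qquad
\left.\frac{d}{dt}\|\alpha\|_t^2\right|_{t=0}=-2\re\int_{\tilde X}f^2\,|\omega^2|.$$
Since $\re(f^2)=(\re f)^2-(\im f)^2$, they give
\begin{equation}\label{Variation}
\left|\frac{d}{dt}\log\|\alpha\|_t\right|_{t=0}
=1-2\,\frac{\min\left(\|\re f\|_2^2,\|\im f\|_2^2\right)}{\|f\|_2^2}.
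\end{equation}
The classes $[\re\omega]$ and $[\im\omega]$ correspond to the constant functions $1$ and $-i$. Thus $\alpha$ is orthogonal to both exactly when $\int_Xf\,|q|=0$.

\section{Two Preliminary Estimates}

In this section $f$ is a meromorphic $L^2$ function on $X$. Square integrability forces its poles to lie in $\Sigma$. The letter $C$ denotes absolute constants, and $D(z,R)\subset\cc$ is the open disk with center $z$ and radius $R$.

\subsection{A Weighted Gradient Estimate}

The first estimate is Caccioppoli's inequality with $r$ as the cutoff function.

\begin{lemma}\label{Gradient}
$\|rf'\|_2\leq2\|\im f\|_2$.
\end{lemma}

Proof: Let $v=\im f$ and $\phi=\max(r-\epsilon,0)$, where $\epsilon>0$. The function $\phi$ is $1$-Lipschitz and has compact support in $X\setminus\Sigma$, where $v$ is harmonic. Hence $\int\nabla v\cdot\nabla(\phi^2v)=0$, and so
$$\|\phi\nabla v\|_2^2=-2\int_X\phi v\,\nabla v\cdot\nabla\phi\ |q|\leq2\|\phi\nabla v\|_2\|v\|_2.$$
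Thus $\|\phi\nabla v\|_2\leq2\|v\|_2$. Let $\epsilon\to0$ and apply monotone convergence. $\Box$

\subsection{Holomorphic Functions on Shells}

We use Bloch's theorem in the following form \cite[Chapter XII, \S1]{Conway}: there is an absolute constant $b>0$ such that the image of any holomorphic function $F$ on $D(z,R)$ contains a disk of radius $bR|F'(z)|$. Set
$$S_\rho=\{\rho<r\leq2\rho\},\qquad S_\rho^*=\{\rho/2<r\leq4\rho\},\qquad e(\rho)=\|\mathbf 1_{S_\rho^*}\,rf'\|_2.$$

\begin{lemma}\label{Shell}
The set $f(S_\rho)$ is covered by at most $C\Theta$ sets, each of diameter at most $Ce(\rho)/\rho$.
\end{lemma}

Proof: For $x\notin\Sigma$, following straight lines from $x$ defines a holomorphic local isometry $E_x:D(0,r(x))\to X\setminus\Sigma$, which need not be injective. For $x\in S_\rho$ let $V_x=E_x(D(0,\rho/4))$.

We first cover $S_\rho$ by $C\Theta$ of the sets $V_x$. For each $x\in S_\rho$ choose a shortest segment from $\Sigma$ to $x$. Divide the circles of directions at the points of $\Sigma$ into arcs of angle $\pi/50$, and divide $(\rho,2\rho]$ into ten equal intervals. Sorting the segments by initial direction and length divides $S_\rho$ into at most $500\,\Theta/\pi$ classes.

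Suppose that $x$ and $y$ are in one class, with segments leaving $p\in\Sigma$ at an angle $\theta$ to each other. The segment to $x$ is the image under $E_x$ of a radius, with an endpoint $\hat p$ on the boundary circle. Chords from $\hat p$ map to segments from $p$, and the angles between them are preserved. Consider the point of the plane at distance $r(y)$ from $\hat p$, at angle $\theta$ to this radius. Its distance from the center is
$$|r(x)-r(y)e^{i\theta}|\leq\frac{\rho}{10}+2\rho\cdot\frac{\pi}{50}<\frac\rho4.$$
So it lies in the disk, and $E_x$ maps it to $y$. Thus $V_x$ contains the whole class of $x$.

Now fix $x\in S_\rho$ and let $F=f\circ E_x$. If $|z|<\rho/4$, then $E_x$ maps $D(z,\rho/4)$ into $S_\rho^*$, because $r$ is $1$-Lipschitz. Bloch's theorem gives
$$\pi\left(\frac{b\rho}{4}|F'(z)|\right)^2\leq\mathrm{Area}\big(f(S_\rho^*)\big)\leq\int_{S_\rho^*}|f'|^2\,|q|\leq\frac{4e(\rho)^2}{\rho^2}.$$
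Hence $|F'|\leq Ce(\rho)/\rho^2$ on $D(0,\rho/4)$, and $f(V_x)$ has diameter at most $Ce(\rho)/\rho$. $\Box$

\section{Short Saddle Connections and the Hourglass Ratio}

In this section $C$ denotes constants depending only on $g$ and $n$.

\subsection{Frankel's Definition}\label{HourglassSection}

Let $\gamma$ be a closed chain of saddle connections of total length $\ell$, with a chosen side along which all its angles $\theta_i$ are at least $\pi$. This angle condition says that $\gamma$ is a geodesic representative of the curve in $X\setminus\Sigma$ obtained by pushing it to that side. A \emph{collar} of width $w$ on $\gamma$ is an embedded open annulus in $X\setminus\Sigma$ on that side, made of a rectangle of height $w$ on each saddle connection and a sector of radius $w$ and angle $\theta_i-\pi$ at each corner. The number $\kappa=\sum(\theta_i-\pi)$ is a multiple of $\pi$, since the holonomy is $\pm1$. We also regard an embedded punctured cone of radius $w$ about $p\in\Sigma$ as a collar, with $\ell=0$ and $\kappa$ the cone angle.

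In either case, the \emph{parallel} at distance $d<w$ and the part of the collar that it cuts off have
\begin{equation}\label{Parallel}
\text{length}=\ell+\kappa d,\qquad\text{area}=\ell d+\kappa d^2/2.
\end{equation}
A collar $A$ of maximal width $W$ is a \emph{cylinder} if $\kappa=0$, and then $\mu(A)=W/\ell$. It is an \emph{expanding annulus} if $\kappa>0$, and then $\mu(A)=\log(1+\kappa W/\ell)\in(0,\infty]$.

Frankel \cite[Section 5.2]{Frankel} fixes constants $\mu_0>B>2$ depending only on $g$ and $n$; our argument works for any such choice. In each $A$ with $\mu(A)>\mu_0$ he selects certain parallels, which we call \emph{cutting curves}. In a cylinder they are the two parallels at distance $B\ell$ from the ends. In an expanding annulus they are the parallel at distance $B\ell$, if $\ell>0$, and the parallel at distance $W/(B+1)$.

\begin{definition}
Consider the systems $U$ of cutting curves that divide $X$ into two sides $Z$ and $X\setminus Z$, not necessarily connected, neither of which is a disjoint union of expanding annuli. The \emph{hourglass ratio} $H=H(X,q)$ is the minimum of $1$ and the numbers
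$$\frac{\ell(U)}{\min(|Z|,1-|Z|)^{1/2}},$$
where $\ell(U)$ is the total length of $U$.
\end{definition}

By (\ref{Parallel}), the area cut off by a parallel in an expanding annulus is at most the square of its length. So an excluded system $U$ has a side of area at most $\ell(U)^2$. Since $H\leq1$, it follows that
\begin{equation}\label{Cut}
\min(|Z|,1-|Z|)\leq\ell(\partial Z)^2/H^2
\end{equation}
for \emph{every} subsurface $Z$ bounded by disjoint cutting curves. This includes the trivial case $Z=X$.

\subsection{A Collar Lemma}

Let $\Gamma$ be a graph with vertex set $\Sigma$ whose edges are saddle connections with disjoint interiors. We call the components of $X\setminus\Gamma$ \emph{regions}. Cutting along $\Gamma$ exhibits each region as the interior of a compact surface with polygonal boundary circles, punctured at isolated vertices of $\Gamma$.

\begin{lemma}\label{Collar}
Let $K\geq2$, $s>0$ and $w=(K-1)s/2$. Suppose that the edges of $\Gamma$ have length at most $s$, and that every saddle connection whose interior misses $\Gamma$ is longer than $Ks$. Let $Y$ be a region that is not simply connected. Then all boundary angles of $Y$ are at least $\pi$, and $\{y\in Y:d(y,\Gamma)<w\}$ is a disjoint union of collars of width $w$, one for each boundary circle and each puncture.
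\end{lemma}

Proof: Extend $\Gamma$ to a triangulation, and lift the triangles of $Y$ to its universal cover $\tilde Y$. Let $\hat Y$ be the complex obtained by gluing the closed triangles along their common edges in $\tilde Y$. Since $Y$ contains no vertex, $\tilde Y$ deformation retracts to the dual graph, which is therefore a tree. So $\hat Y$ is a simply connected Euclidean $2$-complex with finitely many shapes of triangles and no cycle in any vertex link. Such a complex is a complete CAT(0) space \cite[Chapters I.7 and II.5]{BH}.

The \emph{frontier} $\hat Y\setminus\tilde Y$ consists of isolated vertices, lying over the punctures, and chains of edges, lying over the boundary circles. Each chain is homeomorphic to a line, because $Y$ is not a disk.

The geodesic between two vertices of $\hat Y$ is a concatenation of straight segments joining vertices. Any of these that is not a frontier edge projects to a saddle connection with interior in $Y$, and so is longer than $Ks$. Thus \emph{a geodesic of length at most $Ks$ between two vertices lies in the frontier}.

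This has two consequences. First, since $2s\leq Ks$, two consecutive edges of a chain form the geodesic between their outer endpoints. So all boundary angles are at least $\pi$. Each chain is then a local geodesic, and hence convex. Second, distinct frontier components are at distance at least $Ks-s=2w$, because every frontier point is within $s/2$ of a vertex of its own component. Their open $w$-neighborhoods are therefore disjoint.

Let $L$ be a chain. Each point of $\tilde Y$ within distance less than $w$ of $L$ lies on exactly one straight segment of length less than $w$ that ends at that point and leaves $L$ at an angle of at least $\pi/2$ on both sides. Existence follows by taking a nearest point of $L$. Uniqueness holds because a CAT(0) triangle cannot have two angles of at least $\pi/2$. Conversely, every segment leaving $L$ in this way continues up to length $w$, since it can neither return to $L$ nor reach another frontier component. So the $w$-neighborhood of $L$ is made of rectangles and sectors as in the definition of a collar. Likewise, the $w$-neighborhood of an isolated vertex is a cone.

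The deck group permutes these disjoint neighborhoods. After removing the frontier, their quotients by their stabilizers embed disjointly in $Y$, and they are the required collars. $\Box$

\subsection{Comparison of $h$ and $H$}

Proof of Proposition~\ref{Geometric}: Fix $\rho>0$ and put $K=1+4Ne^{\mu_0}$. We must show that $|P(\rho)|\leq C\rho^2/H^2$.

STEP 1: There are $\Gamma$ and $s\in[\rho,K^N\rho]$ satisfying the hypotheses of Lemma~\ref{Collar}.

Proof: Start with $\Gamma=\Sigma$ and $s=\rho$. If some saddle connection of length at most $Ks$ has interior disjoint from $\Gamma$, add it to $\Gamma$ and replace $s$ by $Ks$. This can happen at most $N$ times.

There are at most $N+1$ regions, and their boundary circles have total length at most $2Ns$. The numbers $\kappa$ of all the collars given by Lemma~\ref{Collar} add up to at most $\Theta$. These collars have width $w=2Ne^{\mu_0}s$.

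STEP 2: Every region $Y$ satisfies $\min(|Y|,1-|Y|)\leq Cs^2/H^2$. If $Y$ is simply connected, then $|Y|\leq Cs^2$.

Proof: If $Y$ is simply connected, develop it into the plane with a boundary point at the origin. Stokes' theorem gives $|Y|=\oint_{\partial Y}x\,dy\leq(2Ns)^2$.

Otherwise, consider a boundary circle of $Y$, of length $\ell$. Its collar has $w/\ell\geq e^{\mu_0}>\mu_0>B$, and either $\kappa=0$ or $\kappa\geq\pi$. In both cases the maximal collar $A$ containing it has $\mu(A)>\mu_0$. So the parallel at distance $B\ell<w$ is a cutting curve. Trim $Y$ along these disjoint parallels, one for each boundary circle, and fill in its punctures. By (\ref{Parallel}), the resulting subsurface $Z$ has $\ell(\partial Z)\leq Cs$ and $0\leq|Y|-|Z|\leq Cs^2$. Now apply (\ref{Cut}) and $H\leq1$.

STEP 3: Every region $Y$ contains a connected, possibly empty, open set $Y^\circ\subset\{r>\rho\}$ with $|Y\setminus Y^\circ|\leq Cs^2$.

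Proof: If $Y$ is simply connected, take $Y^\circ=\emptyset$. Otherwise take $Y^\circ=\{y\in Y:d(y,\Gamma)>s\}$, on which $r>s\geq\rho$. Since $s<w$, this set is obtained from $Y$ by shortening each collar. It is therefore homeomorphic to $Y$, and (\ref{Parallel}) bounds the area removed.

STEP 4: Conclusion. By Step 3, a pair in $P(\rho)$ either has a coordinate outside $\bigcup Y^\circ$ or has its coordinates in different regions. Hence
$$|P(\rho)|\leq2\sum_Y|Y\setminus Y^\circ|+\sum_Y|Y|(1-|Y|)\leq\frac{Cs^2}{H^2}\leq\frac{CK^{2N}\rho^2}{H^2}.\qquad\Box$$

\section{Meromorphic Functions and the Sum over Scales}

Proof of Theorem~\ref{Analytic}: The constants $C$ are absolute again. Write $h=h(X,q)$, which we may assume is positive. For $k\in\zz$ put $e_k=e(2^k)$ and $P_k=P(2^{k+1})$. The sets $P_k$ increase with $k$, and $|P_k|\leq4^{k+1}/h^2$. Each point of $X\setminus\Sigma$ lies in three of the sets $S^*_{2^k}$, so Lemma~\ref{Gradient} gives
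\begin{equation}\label{Energy}
\sum_ke_k^2\leq12\|\im f\|_2^2.
\end{equation}

Given $x,y\in X\setminus\Sigma$, let $m$ be the largest integer such that a path in $\{r>2^m\}$ joins them. It exists because $X\setminus\Sigma$ is connected and $r$ is bounded. The path lies in finitely many shells $S_{2^k}$, all with $k\geq m$. Its image under $f$ is connected, so the diameter of this image is at most the sum of the diameters of any sets covering it. Also, $(x,y)\in P_k$ for every $k\geq m$. Lemma~\ref{Shell} therefore gives
\begin{equation}\label{PathBound}
|f(x)-f(y)|\leq C\Theta\sum_k2^{-k}e_k\,\mathbf 1_{P_k}(x,y).
\end{equation}
Square this and integrate over $X\times X$. Since $f$ has mean zero and $X$ has unit area, the left side becomes $2\|f\|_2^2$. Thus
$$2\|f\|_2^2\leq C\Theta^2\sum_{j,k}2^{-j-k}e_je_k\,|P_{\min(j,k)}|
\leq\frac{4C\Theta^2}{h^2}\sum_{j,k}2^{-|j-k|}e_je_k
\leq\frac{12C\Theta^2}{h^2}\sum_ke_k^2,$$
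where the last inequality uses $2e_je_k\leq e_j^2+e_k^2$. Now apply (\ref{Energy}). $\Box$

Proof of Theorem~\ref{Main}: Let $f$ be the function associated to $\alpha$ in Section~\ref{HodgeSection}. It is nonzero and has mean zero. Apply Theorem~\ref{Analytic} to $f$ and to $if$, and use Proposition~\ref{Geometric} and the bound on $\Theta$. We obtain
$$\min\left(\|\re f\|_2,\|\im f\|_2\right)\geq aH(X,q)\|f\|_2$$
with $a>0$ depending only on $g$ and $n$. By (\ref{Variation}), the logarithmic derivative of $\|\alpha\|_t$ at $t=0$ has absolute value at most $1-2a^2H(X,q)^2$. Take $C_{g,n}=a^2$. $\Box$

\section{Further Questions}

The loss in Theorem~\ref{Analytic} is linear in $\Theta$, whereas our comparison of $h$ with $H$ loses the factor $K^N$. We do not know the best dependence on the topology in either statement. We also leave open Frankel's question \cite[Section 9]{Frankel} of whether the gap $H(X,q)^2$ is sharp up to constants.

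\end{document}
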